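\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\title{A linear diameter bound for distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every distance-regular graph of valency $k\ge3$ and head $h$ has diameter $O(hk)$. The exponent of $k$, previously about $1.44$, is now optimal. This answers a problem of Neumaier and Penji\'c for every non-constant initial segment of the intersection array, without the restrictions on the numbers $a_i$ required by the curvature bounds of Chen and Liu. For large valency we also find the sharp bound: if $c_q=1<c_{q+1}$, then the diameter is at most $(k-1)q+1$, with equality only for hypercubes and doubled Odd graphs.
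\end{abstract}

\section{Introduction}
The first few intersection numbers of a distance-regular graph strongly constrain its diameter. Making this precise has been a recurring theme since the work of Terwilliger \cite{T82,T83} and Ivanov \cite{I83}; see \cite{BCN89,DKT}. Neumaier and Penji\'c put the question in the following form.

\begin{problem}[{\cite[Problem 1.1]{NP22}}]\label{prob}
Bound the diameter of a distance-regular graph from above, given only an initial segment $b_0,\dots,b_{q+1};c_1,\dots,c_{q+2}$ of its intersection array.
\end{problem}

Throughout, $G$ is a distance-regular graph of valency $k\ge3$ and diameter $d\ge2$, with intersection numbers $c_i,a_i,b_i$ (see Section \ref{sec:pre}). Its \emph{head} $h$ is the largest $i$ with $(c_i,a_i,b_i)=(c_1,a_1,b_1)$. Neumaier and Penji\'c \cite{NP22} obtained a bound linear in $k$ when $c_{q+1}>c_q$ and $a_q\le c_{q+1}-c_q$. Using long-scale Ollivier Ricci curvature, Chen and Liu proved the following.

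\begin{theorem}[\cite{CL}]\label{thm:CL}
Let $1\le q<d$, and assume that $a_{q-1}=0$, $c_{q+1}>c_q$ and $c_{q+1}\ge a_q$. Put $M=\lceil a_q(c_{q+1}-a_q)/(c_{q+1}-c_q)\rceil$. Then, for $0\le p\le d$,
\[
d\le\max_{0\le r<q}\left\{\left\lfloor\frac{b_p-c_p+b_r-c_r}{2c_q+M}\right\rfloor q+p+r\right\}.
\]
\end{theorem}

Recently Chen \cite{C26} extended Theorem \ref{thm:CL} to part of the range $a_{q-1}>0$, still assuming $a_q\le c_{q+1}$. He also proved that $d\le 4k/(a_1+4)$ if $c_2>2$, and gave logarithmic bounds in several ranges where the first $c_i$ exceeding $1$ is at least $3$.

Without such hypotheses, the known bounds are superlinear in $k$. Ivanov's bound \cite{I83} is exponential, and Hiraki and Koolen \cite{HK98} proved $d<\frac12hk^3$. The best general bound known to us is due to Bang, Hiraki and Koolen \cite{BHK}. It gives $d=O(qk^{\alpha})$ when $c_q=1<c_{q+1}$, where $\alpha\approx1.44$; here $h\le q$, and $q\le 2h+2$ if $h\ge2$ \cite{H01}. Our main result is a linear bound with no hypothesis on the array.

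\begin{theorem}\label{thm:main}
There is an absolute constant $C_1$ such that every distance-regular graph of valency $k\ge3$, diameter $d\ge 2$ and head $h$ satisfies
\[
d\le C_1hk .
\]
More generally, for every $j$ with $h\le j\le d$,
\begin{equation}\label{eq:main}
d\le \frac{C_1\,jk^2}{kc_j+(k-b_j)(b_1-b_j)}\le \frac{C_1\,jk}{c_j}.
\end{equation}
\end{theorem}

\begin{remark}
(i) Hypercubes, for which $h=1$, $d=k$ and $c_j=j$, show that these bounds are optimal up to the constant.

(ii) Theorem \ref{thm:main} answers Problem \ref{prob} as soon as one known column $(c_j,a_j,b_j)$, $j\ge2$, differs from the first.

(iii) In Theorem \ref{thm:CL} one has $q\ge h$ and $2c_q+M\le 3c_{q+1}$. So \eqref{eq:main} with $j=q+1$ recovers its case $p=0$ up to a constant factor, without either hypothesis on the $a_i$.
\end{remark}

Ivanov showed that a column which first appears at position $l\ge2$ occurs at most $l$ times. The main step towards Theorem \ref{thm:main} replaces $l$ by $h+1$ in a large part of the array.

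\begin{theorem}\label{thm:run}
If $b\ge 9k/10$, then at most $h+1$ indices $i$ satisfy $(c_i,a_i,b_i)=(c,a,b)$.
\end{theorem}

We next consider the value of the constant. Two edges $xx'$ and $uv$ are \emph{parallel at distance $q$} if
\[
\dd(x',u)=\dd(x,v)=q\quad\text{and}\quad \dd(x,u)=\dd(x',v)=q+1.
\]
Let $k_i$ be the number of vertices at distance $i$ from a given vertex.

\begin{theorem}\label{thm:parallel}
Let $1\le q<d$. If $G$ has parallel edges at distance $q$, which is the case whenever $a_q^2<b_q(c_{q+1}-c_q)$, then
\begin{equation}\label{eq:parallel}
d\le\frac{2k\sum_{i\le q}ik_i}{k\sum_{i\le q}k_i-k_qb_q}\le\frac{2q(k+c_q)}{a_q+2c_q}.
\end{equation}
\end{theorem}

For $q=1$ the first inequality is Terwilliger's bound $d\le 2k/(a_1+2)$ for graphs with an induced quadrangle \cite[Corollary 5.2.2]{BCN89}. For $q=2$ it is attained by the doubled Odd graphs. Graphs without parallel edges turn out to have much smaller diameter.

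\begin{theorem}\label{thm:large}
There is an absolute constant $k_*$ with the following property. Suppose that $k\ge k_*$ and $c_q=1<c_{q+1}$. If $G$ has no parallel edges at distance $q$, then $d\le qk^{39/40}$. Hence, in every case,
\[
d\le\max\left\{\frac{2q(k+1)}{a_q+2},\ qk^{39/40}\right\}.
\]
\end{theorem}

\begin{corollary}\label{cor:sharp}
If $k$ is sufficiently large and $c_q=1<c_{q+1}$, then
\begin{equation}\label{eq:sharp}
d\le (k-1)q+1,
\end{equation}
with equality if and only if $G$ is a hypercube or a doubled Odd graph. In particular, \eqref{eq:sharp} fails for at most finitely many distance-regular graphs of valency at least $3$.
\end{corollary}

\begin{remark}
For graphs of even girth, \eqref{eq:sharp} is due to Terwilliger \cite{T82,T83} and the case of equality to Koolen \cite{K92}. We have not proved \eqref{eq:sharp} for every $k\ge3$. Our constants $C_1$ and $k_*$ are very large, so for small arrays the bounds of \cite{BHK,C26,CL,NP22} remain better where they apply.
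\end{remark}

We study the two half-spaces determined by an edge, as Ivanov's argument does, and compare them with the shortest cycles of $G$. The proof of Theorem \ref{thm:run} is inspired by the use of ascending links in the Morse theory of Bestvina and Brady \cite{BB}. The potential in Section \ref{sec:half} is a variant of that of Biggs \cite{B93}, and parallelism of edges is the relation of Djokovi\'c \cite{D73}.

Section \ref{sec:pre} collects notation and counting lemmas. Section \ref{sec:half} relates half-spaces to the diameter and proves Theorem \ref{thm:parallel}. Theorems \ref{thm:main} and \ref{thm:run} are proved in Section \ref{sec:main}, and Theorem \ref{thm:large} and Corollary \ref{cor:sharp} in Section \ref{sec:large}.

\section{Preliminaries}\label{sec:pre}
\subsection{Distance-regular graphs}
We write $S_i(x)$ and $N_i(x)$ for the sphere and the closed ball of radius $i$ about $x$. If $\dd(x,y)=i$, let $C(x,y)$, $A(x,y)$ and $B(x,y)$ be the sets of neighbours of $y$ at distance $i-1$, $i$ and $i+1$ from $x$. A connected graph is \emph{distance-regular} if their sizes $c_i,a_i,b_i$ depend only on $i$. Then $|S_r(x)\cap S_s(y)|$ depends only on $r$, $s$ and $\dd(x,y)$, and the distance matrices are polynomials in the adjacency matrix. Put
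\[
k_i=|S_i(x)|,\qquad n_i=|N_i(x)|,\qquad e_i=k-b_i=a_i+c_i ,
\]
so that $k_ib_i=k_{i+1}c_{i+1}$. If $x'\in C(y,x)$, then
\begin{equation}\label{eq:nested}
C(x',y)\subseteq C(x,y)\quad\text{and}\quad B(x,y)\subseteq B(x',y).
\end{equation}
Thus $c_i$ and $e_i$ are non-decreasing. We call $l\in\{1,\dots,d\}$ a \emph{jump} if
\[
\Delta_l:=(c_l-c_{l-1})+(b_{l-1}-b_l)>0 .
\]
The first two jumps are $1$ and $h+1$, and the last is $d$. If $c_2=1$, every edge lies in a unique maximal clique. It has $e_1+1$ vertices and is called a \emph{line}.

\subsection{Growth of the intersection numbers}
We use three published results.

\begin{lemma}\label{lem:known}
\begin{itemize}
\item[\rm(i)] {\rm(\cite{I83}; see \cite[Section 5.9]{BCN89})} If $l$ is a jump and $2\le l<d$, then $(l,2l]$ contains a jump. Hence $(s,2s]$ contains a jump whenever $h<s<d$.
\item[\rm(ii)] {\rm(\cite{K92})} If $c_l>c_{l-1}$, then $c_l\ge c_i+c_{l-i}$ for $0<i<l$.
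\item[\rm(iii)] {\rm(\cite{BHK})} If $c_l>1$ and $2l\le d$, then $c_{2l-1}>c_l$.
\end{itemize}
\end{lemma}

The next lemma is a weak form of the growth estimate behind the bound in \cite{BHK}.

\begin{lemma}\label{lem:growth}
If $c_{q+1}>1$, then $c_j\ge (j/(2q+2))^{2/3}$ for $1\le j\le d$.
\end{lemma}
\begin{proof}
We prove this by induction on $j$, together with the bound $c_j\ge(j/(q+1))^{2/3}$ when $c_j>c_{j-1}$. Both are trivial for $j\le q+1$. For $j>q+1$, let $l$ be least with $c_l=c_{j-1}$. Lemma \ref{lem:known}(iii) gives $\xi:=l/j\ge1/2$, and the first bound follows from $c_j\ge c_l$. If $c_j>c_{j-1}$, then
\[
c_j\ge c_l+c_{j-l}\ge\left(\frac j{q+1}\right)^{2/3}\left[\xi^{2/3}+\Big(\frac{1-\xi}2\Big)^{2/3}\right].
\]
The bracket is concave in $\xi$, and is at least $1$ at $\xi=1/2$ and at $\xi=1$.
\end{proof}

\subsection{Intersections of balls}
For $1\le j<d$ and $1\le j\le d$, respectively, define
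\[
\rho_j=\frac{e_j(b_1-b_j)+b_j(c_{j+1}-1)}{kb_1},\qquad
p_j=\frac{e_j(b_1-b_j)+b_j(c_{j}-1)}{kb_1}.
\]
Clearly $p_j\le\rho_j$. Since $c_j-1\le e_j$, we also have
\begin{equation}\label{eq:p}
\max\left\{\frac{c_j-1}{k},\ \frac{e_j(b_1-b_j)}{k^2}\right\}\le p_j\le\frac{e_j}{k}.
\end{equation}

\begin{lemma}\label{lem:balls}
If $u\sim u'$ and $0\le j\le d$, then $|N_j(u)\setminus N_j(u')|=k_jb_j/k$. For $1\le j<d$,
\[
|N_j(u)\cap N_j(u')|=\begin{cases}n_{j-1}+k_je_j/k&\text{if }\dd(u,u')=1,\\ n_{j-1}+k_j\rho_j&\text{if }\dd(u,u')=2.\end{cases}
\]
In both cases $|N_j(u)\cap N_j(u')|\ge p_jn_j$.
\end{lemma}
\begin{proof}
Exactly $k_jb_j$ edges leave a ball $N_j(t)$, and double counting gives the statements for $u\sim u'$. Now count the walks $u,v,u'$ with $u\in N_j(t)$ and $u'\notin N_j(t)$. There are $k_jb_je_j$ with $v\in N_j(t)$ and $k_jb_j(k-c_{j+1})$ with $v\notin N_j(t)$. Among all these, $k_jb_ja_1$ have $u\sim u'$. Each vertex starts $kb_1$ induced paths of length $2$, so for $\dd(u,u')=2$ double counting gives
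\[
|N_j(u)\setminus N_j(u')|=\frac{k_jb_j}{kb_1}(b_1+e_j+1-c_{j+1})=k_j(1-\rho_j).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:square}
If $d\ge h+3$ and $h+2\le j\le d$, then $p_j\ge e_j^2/(3k^2)$.
\end{lemma}
\begin{proof}
It suffices to prove
\begin{equation}\label{eq:twolines}
e_{h+2}\ge 2e_1-(c_2-1).
\end{equation}
Indeed, this gives $e_j\le2(b_1-b_j)+(c_j-1)$, and we multiply by $e_j/k^2$ and use \eqref{eq:p}.

If $w\in C(x,y)$, then $S_1(y)\cap N_1(w)$ has $e_1$ elements and misses $B(x,y)$. For non-adjacent $w,w'$, the two sets share at most $c_2-1$ elements. So \eqref{eq:twolines} holds unless $C(x,y)$ is a clique whenever $\dd(x,y)\le h+2$, which we now assume.

Suppose that $c_i>c_{i-1}$ with $3\le i\le h+2$, and let $\dd(x,y)=i$. The sets $C(x_1,y)$, $x_1\in C(y,x)$, have size $c_{i-1}$ and cover $C(x,y)$. Hence there are $x_1,x_2\in C(y,x)$ and vertices $y_1\in C(x_1,y)\setminus C(x_2,y)$, $y_2\in C(x_2,y)\setminus C(x_1,y)$. As $x_1\sim x_2$ and $y_1\sim y_2$, we get $\dd(x_1,y_2)=\dd(x_2,y_1)=i-1$. Then $C(x_1,y_2)$ contains $y_1$ and the non-empty set $C(x_2,y_2)$, whose elements are at distance at least $2$ from $y_1$. This is a contradiction.

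Thus $c_2=c_{h+2}$. By Lemma \ref{lem:known}(iii) with $l=2$, this value is $1$, and so $e_{h+1}>e_1$. Let $\dd(x,y)=h+1$, and choose $w\in A(x,y)$ off the line through $y$ and $C(x,y)$. As $c_{h+2}=1$, the line $yw$ misses $B(x,y)$. These two lines give $e_{h+1}\ge2e_1$.
\end{proof}

\section{Half-spaces and diameter}\label{sec:half}
An edge $xx'$ divides the vertices into two \emph{half-spaces}
\[
W=\{t:\dd(x',t)<\dd(x,t)\},\qquad W'=\{t:\dd(x,t)<\dd(x',t)\}
\]
and the set $Z$ of vertices equidistant from $x$ and $x'$. The \emph{level} of $t\in W\cup W'$ is $\max\{\dd(x,t),\dd(x',t)\}$. The set $W$ contains a proportion $c_i/k$ of $S_i(x)$ and a proportion $b_i/k$ of $S_i(x')$. Every statement about $W$ has a symmetric version for $W'$.

\begin{lemma}\label{lem:boundary}
Let $u\in W$ have level $l$.
\begin{itemize}
\item[\rm(i)] The neighbours of $u$ outside $W$ form the union of the sets $C(x,u)\setminus C(x',u)$ and $B(x',u)\setminus B(x,u)$, of sizes $c_l-c_{l-1}$ and $b_{l-1}-b_l$. Those in $W'$ have level $l$.
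\item[\rm(ii)] If $l$ is a jump, some $u'\in W'$ of level $l$ satisfies $\dd(u,u')\le2$.
\item[\rm(iii)] If $v\in Z$, then $|S_j(v)\cap W|=|S_j(v)\cap W'|$ for all $j$.
\end{itemize}
\end{lemma}
\begin{proof}
A neighbour $v$ of $u$ lies outside $W$ exactly when $(\dd(x,v),\dd(x',v))$ is $(l-1,l-1)$, $(l-1,l)$ or $(l,l)$. With \eqref{eq:nested} this gives (i). If $l$ is a jump, such a $v$ exists. In the second case take $u'=v$. In the first case $u\in B(x,v)\setminus B(x',v)$; these two sets have equal size, so we can take $u'\in B(x',v)\setminus B(x,v)$. In the third case take $u'\in C(x,v)\setminus C(x',v)$ in the same way. Finally, (iii) holds because $\sum_{t\in S_j(v)}\dd(x,t)$ depends only on $j$ and $\dd(x,v)$.
\end{proof}

Let $\sigma_i=k_ib_i/n_i$ be the edge expansion of a ball of radius $i$. Then $\sigma_0=k$ and
\begin{equation}\label{eq:sigma}
\sigma_i\left(1+\frac{c_i}{\sigma_{i-1}}\right)=b_i\qquad(1\le i\le d).
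\end{equation}
By induction $\sigma_i$ is non-increasing, and hence $\sigma_i\ge b_i-c_i$.

\begin{theorem}\label{thm:leak}
Let $l,j\ge1$ and $l+j\le d$.
\begin{itemize}
\item[\rm(i)] Every $u\in W$ of level $l$ satisfies $|N_j(u)\setminus W|\le(1-\sigma_{l+j-1}/\sigma_{l-1})\,n_j$.
\item[\rm(ii)] If $l$ is a jump, then $\sigma_{l+j-1}\le(1-p_j)\sigma_{l-1}$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $\psi(i)=\sum_{r<i}1/\sigma_r$. For a vertex $z$, let $\Psi=\psi(\dd(z,\cdot))$. By \eqref{eq:sigma}, we have $\sum_{w\sim t}(\Psi(w)-\Psi(t))=1$ whenever $\dd(z,t)<d$. Suppose that $\dd(z,u)+j\le d$, and let $\mu_r$ be the mean of $\Psi$ on $S_r(u)$. Summing over $t\in N_r(u)$ with $r<j$ gives $n_r=k_rb_r(\mu_{r+1}-\mu_r)$. Hence $\mu_r=\Psi(u)+\psi(r)$ for $r\le j$.

Apply this with $z=x$ and $z=x'$. The function $F=\psi(\dd(x,\cdot))-\psi(\dd(x',\cdot))$ then has mean $F(u)=1/\sigma_{l-1}$ on $N_j(u)$. On this ball $|F|\le1/\sigma_{l+j-1}$, and $F\le0$ outside $W$. This proves (i).

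For (ii), take $u'$ from Lemma \ref{lem:boundary}(ii). By Lemma \ref{lem:balls},
\[
\frac{2n_j}{\sigma_{l-1}}=\sum_{N_j(u)}F-\sum_{N_j(u')}F\le\frac{2\,|N_j(u)\setminus N_j(u')|}{\sigma_{l+j-1}}\le\frac{2(1-p_j)n_j}{\sigma_{l+j-1}}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:twoedges}
Let $q\ge1$, and let $q+1$ be a jump. Put $\kappa=1$ if $G$ has parallel edges at distance $q$, and $\kappa=2$ otherwise. Then
\[
d\left(1-\frac{\kappa\sigma_q}{k}\right)\le\frac2{n_q}\sum_{i\le q}ik_i\le 2q .
\]
\end{theorem}
\begin{proof}
For $\dd(y,z)=j$ put $\Phi_i(j)=\sum_{t\in N_i(y)}\dd(z,t)$, and let $D_i(j)=\Phi_i(j+1)-\Phi_i(j)$ for $0\le i,j<d$. Let $\mathbf N_i$ be the $0/1$ matrix of the relation $\dd\le i$, let $\mathbf D=(\dd(y,z))_{y,z}$, and let $\mathbf L$ be the adjacency matrix minus $kI$. The function $y\mapsto\Phi_i(\dd(y,z))$ is column $z$ of $\mathbf N_i\mathbf D$. Applying $\mathbf L$ and summing over $N_j(z)$ gives $k_jb_jD_i(j)=(\mathbf N_j\mathbf L\mathbf N_i\mathbf D)_{zz}$. The matrices commute, so
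\begin{equation}\label{eq:recip}
k_jb_jD_i(j)=k_ib_iD_j(i).
\end{equation}

Choose edges $xx'$ and $uv$ with $u\in W$ of level $q+1$ and $v\notin W$; if $\kappa=1$, choose them with $v\in W'$. The function $g=\dd(x,\cdot)-\dd(x',\cdot)$ has sum $D_i(q)$ over $N_i(u)$. Its sum over $N_i(v)$ is $0$ if $v\in Z$, and $-D_i(q)$ if $v\in W'$. Since $|g|\le1$, Lemma \ref{lem:balls} shows that the two sums differ by at most $2k_ib_i/k$. Hence $D_i(q)\le\kappa k_ib_i/k$, and \eqref{eq:recip} turns this into $D_q(i)\le\kappa k_qb_q/k$. Summing over $0\le i<d$, we obtain
\[
\frac{d\kappa k_qb_q}{k}\ge\Phi_q(d)-\Phi_q(0)\ge\sum_{i\le q}(d-2i)k_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parallel}]
If there are parallel edges at distance $q$, then $q+1$ is a jump by Lemma \ref{lem:boundary}(i). Theorem \ref{thm:twoedges} gives \eqref{eq:parallel}, since $\sigma_q/k\le b_q/(k+c_q)$ by \eqref{eq:sigma}.

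Suppose there are none, and fix $x,v$ at distance $q$. There are $b_q(c_{q+1}-c_q)$ pairs $(u,x')$ with $u\in B(x,v)$ and $x'\in C(u,x)\setminus C(v,x)$. As $xx'$ and $uv$ are not parallel, $\dd(x',v)=q$. So $x'\in A(v,x)$ and $u\in A(x',v)$, which gives $b_q(c_{q+1}-c_q)\le a_q^2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:run}}\label{sec:main}
Theorem \ref{thm:run} says that if $l$ is a jump with $e_l\le k/10$, then $(l,l+h+1]$ contains a jump. This is clear for $l=1$. Suppose that it fails for some $l\ge2$. Then $l+h+1<d$, and the columns $l,\dots,l+h+1$ are equal. Write $e=e_l$. Fix $x,v$ with $\dd(x,v)=l-1$, and let $U=B(x,v)$, so that $|U|\ge k-e$. Let $H$ be the subgraph induced on
\[
\{w: l\le\dd(x,w)\le l+h\}.
\]
We call an ordered pair of vertices of $U$ \emph{separated} if they lie in different components of $H$. The next two lemmas count such pairs.

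\begin{lemma}\label{lem:many}
Every component of $H$ contains at most $e$ vertices of $U$. Hence there are at least $\frac45k|U|$ separated pairs.
\end{lemma}
\begin{proof}
Let $y\in U$. We find $x'\sim x$ such that $\dd(x',v)\le l$ and no vertex of $U$ in the component of $y$ lies in $B(x',v)$. This suffices, since $|B(x',v)|\ge k-e$.

If $b_{l-1}>b_l$, choose $x'\in B(v,x)\setminus B(y,x)$. Then $\dd(x',v)=l$ and $y\notin W'$. The vertices of $H$ in $W'$ have level in $[l+1,l+h+1]$, so by Lemma \ref{lem:boundary}(i) they have no neighbours outside $W'$. The component of $y$ therefore misses $W'$, and its vertices in $U$ are within distance $l$ of $x'$.

If $b_{l-1}=b_l$, choose $x'\in C(y,x)\setminus C(v,x)$. Then $l-1\le\dd(x',v)\le l$ and $y\in W$. By Lemma \ref{lem:boundary}(i), a vertex of $H$ in $W$ can have neighbours outside $W$ only in $S_{l-1}(x)$. The component of $y$ therefore lies in $W$, and its vertices in $U$ are at distance $l-1$ from $x'$.
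\end{proof}

\begin{lemma}\label{lem:few}
There are at most $\frac14k|U|$ separated pairs.
\end{lemma}
\begin{proof}
The two vertices of a separated pair are distinct and non-adjacent.

\smallskip
\emph{Case 1: $c_2>1$.} A separated pair $(y,y')$ has $c_2-1$ common neighbours $w\ne v$, and they all lie in $S_{l-1}(x)$. We count the triples $(y,w,y')$. Choosing $y$, $w$, $y'$ in this order shows that at most $|U|e(c_2-1)$ of them have $w\not\sim v$.

There are at most $e$ choices of $w\sim v$; fix one. The graph induced on $S_1(v)$ is regular. So, for each edge $wy$ in it, the number of induced paths $y,w,y'$ in this graph equals the number of induced paths $w,y,w'$. The total number of the latter is at most $b_1(c_2-1)$, since there are $b_1$ choices of $w'$. Hence there are at most $e|U|+eb_1\le\frac14k|U|$ separated pairs.

\smallskip
\emph{Case 2: $c_2=1$.} A \emph{ray} is a path $y_0,\dots,y_h$ with $y_i\in S_{i+1}(v)$. Each neighbour of $v$ starts $b_1^h$ rays. We define a symmetric relation on rays, called being \emph{linked}, and an integer $\nu\ge1$ such that:
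\begin{itemize}
\item[(a)] the ends of linked rays are equal or adjacent;
\item[(b)] each ray is linked to exactly $\nu$ rays;
\item[(c)] if $y,y'\in S_1(v)$ are distinct and non-adjacent, there are exactly $\nu b_1^{h-1}$ linked pairs consisting of a ray from $y$ and a ray from $y'$.
\end{itemize}
We use the following fact. For $t\in S_h(v)$, the set $S_1(v)\cap N_h(t)$ has $e_h=e_1$ elements, so it is the line through $v$ and $C(t,v)$ with $v$ removed. In particular,
\begin{equation}\label{eq:clique}
S_1(v)\cap N_h(t)\ \text{is a clique for every }t\in S_h(v).
\end{equation}

Suppose first that $c_{h+1}>1$. Link two distinct rays if they have the same end, and let $\nu=c_{h+1}-1$. Then (a) and (b) hold. By Lemma \ref{lem:balls}, the set $(N_h(y)\cap N_h(y'))\setminus N_{h-1}(v)$ has $k_h\rho_h=\nu b_1^{h-1}$ elements. By \eqref{eq:clique} they all lie in $S_{h+1}(v)$, which gives (c).

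Suppose next that $c_{h+1}=1$, and let $\nu=b_1-b_{h+1}\ge1$. A ray is now determined by its end. Link two rays if their ends are adjacent and their starting points are distinct and non-adjacent. Consider a ray from $y$ to $t$. Exactly $\nu$ vertices $y'\in A(t,v)$ lie off the line $vy$. A ray linked to ours must start at such a $y'$ and end at the unique $t'\in C(y',t)$. Conversely, this $t'$ lies in $S_{h+1}(v)$. For otherwise $t'\in S_h(v)$ lies on the unique geodesic from $v$ to $t$, so that $y,y'\in N_h(t')$, contrary to \eqref{eq:clique}. This proves (b). The number in (c) is therefore $|S_h(y)\cap S_{h+1}(y')\cap S_{h+1}(v)|$, which by \eqref{eq:clique} equals
\[
|S_h(y)\cap S_{h+1}(y')|-|S_h(y)\cap S_h(v)| .
\]
This does not depend on $y'$. Averaging over the $b_1$ choices of $y'$ and using (b), we get (c).

Call a ray from a vertex of $U$ \emph{bad} if it leaves $H$. It can do so only by entering $S_{l-1}(x)$. In a uniformly random ray from $y\in U$, each step is uniform among $b_1$ neighbours. While the ray is in $H$, a step fails to increase the distance from $x$ with probability at most $e/b_1\le1/9$. Since $\frac89\cdot\frac18+\frac19\cdot8=1$, the sequence $8^{\,l-1-\dd(x,y_i)}$, stopped on leaving $H$, is a supermartingale. It starts at $1/8$, so at most $b_1^h/8$ rays from $y$ are bad.

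If $(y,y')$ is separated, then by (a) each linked pair in (c) contains a bad ray. By (b), at most $2\nu|U|b_1^h/8$ ordered linked pairs contain a bad ray. So there are at most $b_1|U|/4$ separated pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:run}]
Lemmas \ref{lem:many} and \ref{lem:few} contradict each other, so no such $l$ exists.
\end{proof}

From now on, let $m$ be the least index with $e_m>k/10$. By Theorem \ref{thm:run} and the inequality $\sigma_s\ge b_s-c_s$, for $1\le s<m$ we have
\begin{equation}\label{eq:range}
(s,s+h+1]\text{ contains a jump},\qquad \sigma_s\ge\tfrac45k,\qquad k_s\ge9k_{s-1},\qquad n_s\le2k_s .
\end{equation}

\begin{lemma}\label{lem:end}
We have $d\le C_0\max\{m,h+2\}$, where $C_0=8\cdot3^{420}$.
\end{lemma}
\begin{proof}
Let $j=\max\{m,h+2\}$ and $s_0=3^{420}j$, and assume that $d>s_0$. Lemma \ref{lem:square} gives $p_j\ge1/300$. If $j\le s\le d/3$, then Lemma \ref{lem:known}(i) provides a jump $l\in(s,2s]$, and Theorem \ref{thm:leak}(ii) gives
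\[
\sigma_{3s}\le\sigma_{l+j-1}\le(1-\tfrac1{300})\sigma_{l-1}\le(1-\tfrac1{300})\sigma_s .
\]
Hence $\sigma_{s_0}\le(1-\frac1{300})^{420}k\le k/4$. Applying Theorem \ref{thm:twoedges} at a jump $q+1\in(s_0,2s_0]$, we get $d\le4q\le8s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\sum_{l<m}\Delta_l=c_{m-1}+e_{m-1}\le k/5$, there are at most $k/5$ jumps below $m$. By \eqref{eq:range}, $m\le1+(h+1)k/5\le hk$. Also $h+2\le hk$, so Lemma \ref{lem:end} gives $d\le C_0hk$. This is \eqref{eq:main} for $j=h$.

Let $h<j\le d$. If $s\ge1$ and $s+2j<m$, then $(s,s+j]$ contains a jump, and Theorem \ref{thm:leak}(ii) gives $\sigma_{s+2j}\le(1-p_j)\sigma_s$. If $m\ge2$ and $r=\lfloor(m-2)/(2j)\rfloor$, it follows that $\frac45k\le\sigma_{m-1}\le(1-p_j)^rk$, so $rp_j\le1$. As $p_j\le1$, we obtain $\max\{m,h+2\}\,p_j\le6j$, which is also true for $m=1$. Therefore
\begin{equation}\label{eq:dp}
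d\,p_j\le 6C_0\,j\qquad(h<j\le d).
\end{equation}
By \eqref{eq:p}, we have $kc_j+e_j(b_1-b_j)\le k+2k^2p_j$. So \eqref{eq:main} holds with $C_1=13C_0$.
\end{proof}

\section{Proofs of Theorem \ref{thm:large} and Corollary \ref{cor:sharp}}\label{sec:large}
Put $K=k^{1/40}$. Until the proof of Theorem \ref{thm:large} is complete, we assume that $k$ is large, that $c_q=1<c_{q+1}$, that there are no parallel edges at distance $q$, and that $d>qk/K$. We seek a contradiction. Implied constants are absolute, and $o(1)$ refers to $k\to\infty$.

By Theorem \ref{thm:parallel}, $k=e_q+b_q\le e_q+a_q^2\le e_q^2$. Since $h\le q$, Lemmas \ref{lem:end} and \ref{lem:square} and inequality \eqref{eq:dp} apply, and altogether we have
\begin{equation}\label{eq:facts}
e_q\ge\sqrt k,\qquad m\ge\frac{qk}{C_0K},\qquad p_{q+1}=O\Big(\frac Kk\Big),\qquad e_j=O\Big(\sqrt{Kkj/q}\Big)\quad(q\le j\le d).
\end{equation}
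For $j<q+2$, the last estimate follows from the case $j=q+2$ by monotonicity.

\begin{lemma}\label{lem:q1}
We have $q\ge2$.
\end{lemma}
\begin{proof}
Suppose that $q=1$. Then $h=1$, $c_2\ge2$, and $G$ has no induced quadrangle. Let $l$ be a jump with $2\le l\le m-2$. Take $u\in W$ of level $l$ and a neighbour $v\notin W$, and put $R=S_1(v)\cap W$. The set $R$ is non-empty and misses $B(x',v)$, so $|R|\le e_l\le k/10$. Its vertices have level $l-1$, $l$ or $l+1$. Hence each has at most $\Delta^*=\Delta_{l-1}+\Delta_l+\Delta_{l+1}$ neighbours outside $W$.

There are at least $\frac45k|R|$ non-adjacent pairs in $R\times(S_1(v)\setminus R)$. Each such pair has a common neighbour other than $v$, which must be adjacent to $v$. So it is joined by a path of length $2$ in $S_1(v)$. This path uses one of the at most $|R|\Delta^*$ edges from $R$ to $S_1(v)\setminus R$, and each edge lies on at most $2a_1$ such paths. Thus $\Delta^*\ge2k/(5a_1)$.

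By \eqref{eq:range}, one of any two consecutive integers in $[2,m-2]$ is a jump. Summing over these jumps and using $\sum_l\Delta_l\le2k$, we get $m=O(a_1)=O(\sqrt{Kk})$. This contradicts \eqref{eq:facts}.
\end{proof}

Thus $c_2=1$, and we may speak of lines. We next locate an interval on which the array barely changes.

\begin{lemma}\label{lem:slow}
Let $L$ be an integer with $q\le L\le qK^{11}$. There are an interval $J=[a,a+L]\subseteq[2,m-1]$ and a number $1\le\Lambda=O(KL/q)$ with $\sum_{l\in J}\Delta_l\le\Lambda$ and the following property. If $j\ge q$ and $[l-1,l+j]\subseteq J$, then, for every edge $xx'$ and every $u\in W$ of level $l$,
\[
|N_j(u)\setminus W|\le\Lambda k_j/k,\qquad\text{and $u$ has no neighbour in $W'$.}
\]
\end{lemma}
\begin{proof}
By \eqref{eq:facts}, $[2,m-1]$ contains at least $m/(4L)$ disjoint intervals of this length. On one of them, both $\sum\Delta_l$ and the decrease of $\sigma$ are $O(kL/m)=O(KL/q)$. The bound on $|N_j(u)\setminus W|$ follows from Theorem \ref{thm:leak}(i) and \eqref{eq:range}.

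If $u$ had a neighbour $u'\in W'$, each of the at least $k_je_j/k$ vertices of $N_j(u)\cap N_j(u')$ would lie in $N_j(u)\setminus W$ or in $N_j(u')\setminus W'$. This would give $e_j\le2\Lambda=O(K^{12})$, whereas $e_j\ge\sqrt k$.
\end{proof}

\begin{lemma}\label{lem:lines}
We have $\sqrt k=O(e_1K\log k)$.
\end{lemma}
\begin{proof}
Let $T=\lceil\log_2(2k^2)\rceil$. Take $J$ and $\Lambda=O(K\log k)$ from Lemma \ref{lem:slow} with $L=2q(T+4)$.

\smallskip
\emph{Step 1: choice of a level.} For $0\le r<d$ put
\[
\omega_r=b_r(c_{r+1}-c_r)+c_r(b_{r-1}-b_r),
\]
where the second term is $0$ for $r=0$. These are integers in $[0,2k^2]$. By \eqref{eq:range}, some $i_0$ within $2q$ of the midpoint of $J$ has $\omega_{i_0}\ge1$. Choose $i$ to maximize $\omega_i2^{-|i-i_0|/q}$. Then $\omega_i\ge1$ and $|i-i_0|\le qT$, so $[i-2q,i+2q]\subseteq J$. Moreover,
\begin{equation}\label{eq:omega}
\omega_r\le2^{|r-i|/q}\,\omega_i\qquad(0\le r<d).
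\end{equation}

\emph{Step 2: choice of a vertex.} Fix an edge $xx'$, and let $Z_i=S_i(x)\cap S_i(x')$. A vertex of $W$ adjacent to $Z_i$ has level $i$ or $i+1$. By Lemmas \ref{lem:boundary}(i) and \ref{lem:slow}, the number of edges between $Z_i$ and $W$ is
\[
P=\frac{k_{i+1}c_{i+1}}k(c_{i+1}-c_i)+\frac{k_ic_i}{k}(b_{i-1}-b_i)=\frac{k_i\omega_i}k>0.
\]

For a set $Y$ of vertices, let $X(Y)$ be the number of pairs $(v,t)\in Y\times W$ at distance $q$. The number $|S_q(t)\cap N_i(x)|$ depends only on $\dd(x,t)$, and $W$ contains a proportion $c_s/k$ of $S_s(x)$. Hence
\[
X(N_i(x))=\frac1k\sum_{v\in N_i(x)}\sum_{t\in S_q(v)}c_{\dd(x,t)}\le\frac{k_q}k\sum_{s=0}^ik_sc_{s+q}.
\]
In the same way, $X(N_{i-1}(x'))\ge\frac{k_q}k\sum_{s=1}^{i}k_{s-1}b_{s-1+q}$. The sets $Z_i$ and $N_{i-1}(x')$ are disjoint subsets of $N_i(x)$. Using $k_sc_s=k_{s-1}b_{s-1}$, and $b_r\ge k/2$ for $r<m$, we find
\begin{align*}
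X(Z_i)&\le\frac{k_q}k\left(\sum_{s=0}^ik_s(c_{s+q}-c_s)+\sum_{s=1}^i\frac{k_sc_s}{b_{s-1}}(b_{s-1}-b_{s-1+q})\right)\\
&\le\frac{2k_q}{k^2}\sum_{s=0}^ik_s\sum_{r=s}^{s+q-1}\omega_r\le\frac{2k_q}{k^2}\sum_{r=0}^{i+q-1}n_{\min\{r,i\}}\,\omega_r .
\end{align*}
In the last sum, the terms with $r\le i$ contribute $O(k_i\omega_i)$, by \eqref{eq:omega} and $n_r\le2\cdot9^{r-i}k_i$. At most $2\Lambda$ of the other terms are non-zero, and each is at most $4k_i\omega_i$. Thus $X(Z_i)=O(\Lambda k_qP/k)$. So there is a vertex $v\in Z_i$ for which $R=S_1(v)\cap W$ is non-empty and
\begin{equation}\label{eq:goodv}
|S_q(v)\cap W|=O(\Lambda k_q|R|/k).
\end{equation}

\emph{Step 3: the set $R$ is small.} Let $R'=S_1(v)\cap W'$. Then $|R'|=|R|$ by Lemma \ref{lem:boundary}(iii), and there are no edges between $R$ and $R'$ by Lemma \ref{lem:slow}. For $t\notin N_{q-1}(v)$ put $f(t)=|R\cap N_q(t)|$ and $f'(t)=|R'\cap N_q(t)|$. Both are at most $e_{q+1}$. Lemma \ref{lem:balls} gives
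\[
\sum_tf(t)f'(t)=|R|^2k_q\rho_q\ge\frac{|R|^2k_q}{2k}.
\]
By Lemma \ref{lem:slow}, both $\sum_{t\notin W}f(t)$ and $\sum_{t\in W}f'(t)$ are at most $|R|\Lambda k_q/k$. Hence
\begin{equation}\label{eq:R}
|R|\le4\Lambda e_{q+1}=O(\Lambda\sqrt{Kk}).
\end{equation}

\emph{Step 4: a second moment.} For $u\in R$, the set $S_q(v)\cap N_q(u)$ has $k_qe_q/k$ elements. At least half of them lie in $W$, because $\Lambda\le e_q/2$. Also, $u$ is equal or adjacent to at most $e_1$ vertices of $R$. Lemma \ref{lem:balls} therefore gives
\[
\sum_{t\in S_q(v)\cap W}f(t)\ge\frac{|R|k_qe_q}{2k},\qquad
\sum_{t\in S_q(v)}f(t)^2\le\frac{|R|e_1k_qe_q}{k}+|R|^2k_q\rho_q .
\]
Here $\rho_q\le2p_{q+1}=O(K/k)$. By the Cauchy--Schwarz inequality and \eqref{eq:goodv},
\[
e_q^2=O(\Lambda e_1e_q+\Lambda K|R|).
\]
By \eqref{eq:R}, $\Lambda K|R|=o(k)$, while $e_q^2\ge k$. So $\sqrt k\le e_q=O(\Lambda e_1)$.
\end{proof}

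\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $j=q\lceil K^{10}\rceil$. By \eqref{eq:facts} and Lemmas \ref{lem:growth} and \ref{lem:lines},
\begin{equation}\label{eq:ratio}
e_{j+1}=O(K^{11/2}\sqrt k),\qquad \frac{e_{j+1}}{e_1c_{j+1}}=O\left(\frac{K^{13/2}\log k}{K^{20/3}}\right)=o(1).
\end{equation}
Consider the triples $(t,v,\ell)$ in which $\ell$ is a line and $v\in\ell\cap S_j(t)$. Call a triple \emph{simple} if $v$ is the only vertex of $\ell$ in $N_j(t)$. We estimate the proportion of simple triples in two ways.

First fix $t$, which lies in $k_jk/e_1$ triples. The line of a simple triple has $e_1$ vertices in $S_{j+1}(t)$, and it determines $v$. A vertex $w\in S_{j+1}(t)$ lies on at most $e_{j+1}/e_1$ lines meeting $S_j(t)$, since such lines miss $B(t,w)$. So $t$ lies in at most $k_{j+1}e_{j+1}/e_1^2$ simple triples. Their proportion is at most $e_{j+1}/(e_1c_{j+1})$, which is $o(1)$ by \eqref{eq:ratio}.

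Now fix $(v,\ell)$ instead. Take $J$ and $\Lambda=O(K^{11})$ from Lemma \ref{lem:slow} with $L=3j$. By \eqref{eq:range}, there is a jump $l$ with $[l-2,l+j+1]\subseteq J$. Let $u\in\ell\setminus\{v\}$. We can choose an edge $xx'$ so that $u\in W$ has level $l$ and $v\notin W$, as follows.
\begin{itemize}
\item If $c_l>c_{l-1}$, take $x\in S_l(u)\cap S_{l-1}(v)$ and $x'\in C(u,x)\setminus C(v,x)$.
\item If $b_{l-1}>b_l$, take $x'\in S_{l-1}(u)\cap S_l(v)$ and $x\in B(u,x')\setminus B(v,x')$.
\end{itemize}
By Lemma \ref{lem:slow}, $v\in Z$. By Lemma \ref{lem:boundary}(i), at most $\Lambda$ vertices of $\ell$ lie outside $W$. The others have level $l-1$, $l$ or $l+1$.

If $t\in S_j(v)$ and $(t,v,\ell)$ is not simple, then $t$ belongs to one of the following sets:
\begin{itemize}
\item $S_j(v)\cap W$, which has at most $k_j/2$ elements by Lemma \ref{lem:boundary}(iii);
\item $N_j(w)\setminus W$ for some $w\in\ell\cap W$, which accounts for at most $e_1\Lambda k_j/k$ vertices;
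\item $S_j(v)\cap N_j(w)$ for some $w\in\ell\setminus W$, $w\ne v$, which accounts for at most $\Lambda k_je_j/k$ vertices.
\end{itemize}
Since $\Lambda e_j/k=O(K^{33/2}/\sqrt k)=o(1)$, the proportion of simple triples is at least $\frac12-o(1)$. This contradiction proves that $d\le qk^{39/40}$. The last assertion of the theorem now follows from Theorem \ref{thm:parallel}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
If $a_q\ge1$ and $k$ is large, both terms of the maximum in Theorem \ref{thm:large} are smaller than $(k-1)q+1$. If $a_q=0$, then $a_i=0$ for all $i\le q$, so $G$ has girth $2q+2$. For such graphs \eqref{eq:sharp} is Terwilliger's bound \cite{T82,T83}, and by \cite{K92} it is attained exactly by the hypercubes and the doubled Odd graphs. Finally, there are only finitely many distance-regular graphs of each valency $k\ge3$ \cite{BDKM}.
\end{proof}

\end{document}
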